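\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^{3}}
\newcommand{\Cscr}{\mathscr{C}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Least area surfaces and twisted geodesics]
{Least Area Surfaces and Twisted Geodesics in Quasi-Fuchsian 3-Manifolds}
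\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of B.~Wang. Let $\gamma$ be a
simple closed geodesic of complex length $l+i\theta$ in a
quasi-Fuchsian $3$-manifold $M$. If $|\theta|/l$ is large, then
every closed incompressible surface of $M$ that misses $\gamma$ is
isotopic in $M\setminus\gamma$ to a least area minimal surface. The
proof shows that $|\theta|/l\geq 63$ is enough, in every genus.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quasi-Fuchsian $3$-manifold} is a quotient $M=\Hyp/G$, where
$G$ is a torsion free Kleinian group whose limit set is a Jordan
curve and which preserves each side of this curve. We consider the
case where $M$ is diffeomorphic to $\Sigma\times\R$ with $\Sigma$ a
closed orientable surface of genus at least $2$. Then the convex core
of $M$ is compact and contains every closed geodesic. Our surfaces
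are connected, and \emph{incompressible} means $\pi_1$-injective and
not a sphere. In a complex length $l+i\theta$ the angle is defined
modulo $2\pi$, and we always take $|\theta|\leq\pi$.

There is always a closed incompressible minimal surface in $M$, and
it is unique if its principal curvatures lie in $(-1,1)$
(see \cite{And83,SY79,Uhl83}). B.~Wang \cite[Theorem 1.1]{Wan09}
found that a geodesic with $\theta/l\gg1$ forces non-uniqueness,
because area can then be minimized in the complement of the geodesic.
We prove his theorem in the following form.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a simple closed geodesic of complex length
$l+i\theta$ in a quasi-Fuchsian $3$-manifold $M=\Sigma\times\R$.
Assume that $|\theta|/l\geq63$ or, more generally, that
\begin{equation}\label{eq:hyp}
   l\leq 1/20\qquad\text{and}\qquad|\theta|\geq 15\,l .
\end{equation}
Then every closed embedded surface $S\subset M\setminus\gamma$ that
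is incompressible in $M$ is isotopic in $M\setminus\gamma$ to an
embedded minimal surface $T$ with $\dist(T,\gamma)>1/10$. Moreover
$\Area(T)\leq\Area(f)$ for every Lipschitz map
$f:S\to M\setminus\gamma$ homotopic in $M\setminus\gamma$ to the
inclusion. In particular, $T$ has least area among all surfaces
isotopic to $S$ in $M\setminus\gamma$.
\end{theorem}

The first assumption implies \eqref{eq:hyp}, since $\pi/63<1/20$.
Non-uniqueness, and the case of several geodesics, are in
Corollary~\ref{cor:main}.

Wang's proof minimizes in an isotopy class for the shrinkwrapping
metrics of Calegari and Gabai \cite{CG06}. It confines least area
disks with helicoidal barriers, and compares areas in a tube whose
radius tends to infinity as $l\to0$. As computed in \cite{Wan09},
this comparison needs $\theta$ to exceed a multiple of $\sqrt l$.
Huang and Wang \cite{HW19} made the method quantitative for
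$l<\epsilon_0\approx0.018$ and $|\theta|/\sqrt l>\sqrt[4]{3\pi^2}$;
these conditions imply \eqref{eq:hyp}. Hass \cite[Lemma 2.3]{Has15}
gave a related argument in cusps. Farre and Vargas Pallete
\cite[Proposition 2.1]{FV21} carried it over to tubes, for surfaces
that minimize area in all of $M$, when $\theta^2/l$ is bounded below
and $l$ is small.

We take three ideas from these papers. The conformal barrier is from
\cite{CG06}. The comparison of a coarea integral with the area of a
torus, including the bound $2|\theta|\sinh s$ for essential slices,
is from \cite{Wan09}. The observation that a short slice bounds
shallow disks is used as in \cite{Has15,FV21}. The proof is shorter
than those of \cite{Wan09,HW19} for the following reasons.
\begin{itemize}
\item We minimize in a \emph{homotopy} class of $M\setminus\gamma$.
      A single piece of the surface can then be replaced by a
      singular one, regardless of how the other pieces lie.
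\item Nearest point retraction therefore controls all disks
      (Lemma~\ref{lem:convex}). No helicoid, auxiliary Plateau
      problem, monotonicity formula or limit of surfaces is needed.
\item We compare areas once, at radius about $1$. Both sides of the
      comparison are then linear in $l$, and only the ratio
      $|\theta|/l$ has to be large.
\end{itemize}

Section~\ref{sec:tube} records two formulae for tubes.
Section~\ref{sec:least} constructs a least area surface for a
modified metric, and Section~\ref{sec:proof} shows that this surface
avoids the modification.

\section{Tubes of short geodesics}\label{sec:tube}

From now on $M$, $\gamma$ and $S$ are as in Theorem~\ref{thm:main}.
Let $p:\Hyp\to M$ be the covering map, and put
\[
   \rho=\dist(\cdot,\gamma),\qquad V_r=\{x\in M:\rho(x)\leq r\}.
\]
Distances, lengths and areas are hyperbolic unless another metric is
indicated.

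\begin{theorem}[Meyerhoff \cite{Mey87}]\label{thm:tube}
In a complete orientable hyperbolic $3$-manifold, a primitive closed
geodesic of length $l<0.107$ has an embedded open tubular
neighborhood of radius $r_0$, where
\[
   \sinh^2r_0=\frac12\left(\frac{\sqrt{1-2\kappa}}{\kappa}-1\right),
   \qquad \kappa=\cosh\sqrt{4\pi l/\sqrt3}-1 .
\]
These neighborhoods of distinct geodesics are disjoint.
\end{theorem}

For $l\leq1/20$ we have $\kappa<1/5$, so
$\sinh^2r_0>(\sqrt{15}-1)/2>\sinh^21$. Thus $r_0>1$.

In cylindrical coordinates about a lift of $\gamma$ the metric is
\[
   d\rho^2+\sinh^2\!\rho\,d\phi^2+\cosh^2\!\rho\,dz^2 .
\]
For $0<s<r_0$, the solid torus $V_s$ is the quotient of
$\{\rho\leq s\}$ by the screw motion
$(\phi,z)\mapsto(\phi+\theta,z+l)$. Hence
\begin{equation}\label{eq:torus}
   \Area(\partial V_s)=\pi l\sinh2s .
\end{equation}
If a loop $c\subset\partial V_s$ generates $\pi_1(V_s)$, then along a
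lift of $c$ the angle $\phi$ changes by $\pm\theta$ modulo $2\pi$.
Since $|\theta|\leq\pi$, it follows that
\begin{equation}\label{eq:longitude}
   \Length(c)\geq|\theta|\sinh s .
\end{equation}

\section{Least area surfaces}\label{sec:least}

We use two classical theorems.

\begin{theorem}[{Waldhausen \cite[Proposition 3.1, Corollaries 3.2
and 5.5]{Wal68}}]\label{thm:wal}\leavevmode
\begin{enumerate}
\item Let $F$ be a closed orientable surface of positive genus. Let
      $P\subset F\times[0,1]$ be a compact, properly embedded,
      two-sided incompressible surface whose boundary, possibly
      empty, lies in $F\times\{1\}$. Then $P$ is parallel to a
      subsurface of $F\times\{1\}$ with the same boundary.
\item In a compact orientable irreducible $3$-manifold, homotopic
      closed embedded two-sided incompressible surfaces are isotopic.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{SY79,SU82}; \cite[Theorems 1.1, 5.1 and
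\S7]{FHS83}}]\label{thm:fhs}
Let $X$ be a compact orientable irreducible Riemannian $3$-manifold
with strictly convex boundary, and let $F\subset X$ be a closed
embedded two-sided incompressible surface. Among the Lipschitz maps
$F\to X$ homotopic to the inclusion there is one of least area that
is a smooth immersion into $\Int X$. It is either an embedding or a
double cover of an embedded one-sided surface.
\end{theorem}

Since $\Sigma\times\R$ embeds in $\R^3$, it contains no closed
one-sided surface. By Theorem~\ref{thm:wal}(i), every closed embedded
incompressible surface in $M$ is isotopic to $\Sigma\times\{0\}$, so
its inclusion induces an isomorphism on $\pi_1$.

Let $\Cscr$ be the closed $2$-neighborhood of the convex core. It is
compact and convex, and it contains $V_2$. Put
\[
   Y=\{x\in\Cscr:\rho(x)\geq1/10\}.
\]

\begin{definition}
Let $X=(\Sigma\times[-n,n])\setminus\Int V_\epsilon$, with $n$ so
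large and $\epsilon>0$ so small that $\Cscr\subset\Sigma\times(-n,n)$
and $S\cup Y\subset\Int X$. Let $g$ be a Riemannian metric on $X$.
The pair $(X,g)$ is \emph{admissible} if $g$ is at least the
hyperbolic metric everywhere, is equal to it on $Y$, and makes
$\partial X$ strictly convex.
\end{definition}

For every compact $K\subset M\setminus\gamma$ there is an admissible
pair with $K\subset X$ and $g$ hyperbolic on $K$. Indeed, take $X$
with $K\subset\Int X$, and multiply the hyperbolic metric by $e^{2u}$,
where $u\geq0$ is supported in a collar of $\partial X$ disjoint from
$K\cup Y$. The principal curvatures $k_i$ of $\partial X$ become
$e^{-u}(k_i+\partial_\nu u)$, which is positive if the outward normal
derivative $\partial_\nu u$ is large.

Fix an admissible pair $(X,g)$. Note that $X$ is a deformation
retract of $M\setminus\gamma$. A sphere in $X$ bounds a ball in $M$,
and this ball lies in $X$, because each component of $M\setminus X$
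contains a loop that is essential in $M$. So $X$ is irreducible, and
$\pi_2(X)=0$ by the sphere theorem. Theorems~\ref{thm:fhs} and
\ref{thm:wal}(ii) now give an embedded surface $T\subset\Int X$ that
is isotopic to $S$ in $X$ and has least $g$-area in its homotopy
class.

\begin{lemma}\label{lem:convex}\leavevmode
\begin{enumerate}
\item $T\subset\Cscr$.
\item Let $B\subset\Hyp$ be a closed convex set with
      $p(\partial B)\subset Y$, and let $\tilde D\subset\Hyp$ be a
      lift of a disk $D\subset T$. If $\partial\tilde D\subset B$,
      then $\tilde D\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nearest point retraction onto a closed convex set in $\Hyp$ sends
the complement to the boundary of the set, and at distance $d$ from
the set it multiplies lengths by at most $1/\cosh d$. For (i), apply
the retraction $M\to\Cscr$ to $T$. For (ii), apply the retraction
$\Hyp\to B$ to $\tilde D$, project by $p$, and leave $T\setminus D$
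fixed.

In both cases we obtain a Lipschitz map $T\to X$ homotopic in $X$ to
the inclusion. In (i) this is because points move along geodesics
that miss $\gamma$, and in (ii) because $\pi_2(X)=0$. The points that
move land in $Y$, where $g$ is hyperbolic, and they start from points
where $g$ is at least hyperbolic. So the $g$-area strictly decreases
if any point moves. Hence no point moves.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep $(X,g)$ and $T$ as above. Since $\pi\sinh2<11.4$, Sard's
theorem and \eqref{eq:torus} give a radius $r$ with
$1<r<\min\{r_0,2\}$ such that $T$ is transverse to $\partial V_r$ and
$\Area(\partial V_r)<12\,l$.

\begin{lemma}\label{lem:upper}
Every component $P$ of $T\cap V_r$ satisfies $\Area(P)<12\,l$.
\end{lemma}

\begin{proof}
Suppose a component $D$ of $T\setminus\Int P$ is a disk. Then a lift
of $D$ has its boundary in the closed $r$-neighborhood of a lift of
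$\gamma$, which is convex. Lemma~\ref{lem:convex}(ii) gives
$D\subset V_r$, which is impossible since $P$ is a component of
$T\cap V_r$. So there is no such disk, and $\pi_1(P)$ injects into
$\pi_1(T)=\pi_1(M)$.

Thus $P$ is incompressible in $V_r\cap X\cong\partial V_r\times[0,1]$,
with boundary in $\partial V_r$. By Theorem~\ref{thm:wal}(i) it is
parallel in $X$ to a subsurface $P'\subset\partial V_r$. Replacing
$P$ by $P'$ does not change the homotopy class of $T$, and
$\partial V_r\subset Y$. Therefore
\[
   \Area(P)\leq\Area_g(P)\leq\Area_g(P')\leq\Area(\partial V_r)<12\,l .
   \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose $x\in T\cap V_{1/10}$. Let $s\in(1/10,1)$ be such that $T$ is
transverse to $\partial V_s$, and let $Q$ be the component of
$T\cap V_s$ containing $x$. Then
\[
   \Length(\partial Q)\geq30\,l\,(s-1/10).
\]
\end{lemma}

\begin{proof}
Suppose first that some component of $\partial Q$ is nontrivial in
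$\pi_1(V_s)=\Z$. Since $\partial Q$ is null-homologous in $V_s$, at
least two components are nontrivial. Each of these is a simple closed
curve on $T$ representing a nonzero power of $\gamma$ in
$\pi_1(M)=\pi_1(T)$. An essential simple closed curve on an
orientable surface is not a proper power
\cite[Proposition 1.4]{FM12}, so each of them generates $\pi_1(V_s)$.
By \eqref{eq:longitude} and \eqref{eq:hyp},
\[
   \Length(\partial Q)\geq2|\theta|\sinh s\geq30\,l\,s .
\]

Otherwise each component of $\partial Q$ is null-homotopic in $M$,
and so bounds a disk in $T$. One of these disks, say $D$, contains
$Q$. If not, $T$ would be the union of $Q$ and these disks, and
$\pi_1(V_s)$ would surject onto $\pi_1(M)$, which is not cyclic. Let
$L=\Length(\partial D)$, and let $\tilde D$ be a lift of $D$. The
curve $\partial\tilde D$ lies in the closed ball $B$ of radius $L/2$
about one of its points, and $\rho=s$ at the image of this point. If
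$L/2<s-1/10$, then $1/10<\rho<2$ on $p(B)$. In particular
$p(B)\subset Y$, so Lemma~\ref{lem:convex}(ii) gives
$x\in D\subset p(B)$, contrary to $\rho(x)\leq1/10$. Hence
$L\geq2(s-1/10)$, and this suffices because $30\,l<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose there is a point $x\in T\cap V_{1/10}$, and let $P$ be the
component of $T\cap V_r$ containing it. The surfaces $Q$ of
Lemma~\ref{lem:lower} are defined for almost every $s\in(1/10,1)$ and
lie in $P$. As $|\nabla\rho|=1$, the coarea formula gives
\begin{align*}
   \Area(P)&\geq\int_{1/10}^{1}\Length(P\cap\partial V_s)\,ds\\
           &\geq\int_{1/10}^{1}30\,l\,(s-1/10)\,ds=12.15\,l .
\end{align*}
This contradicts Lemma~\ref{lem:upper}. So $\dist(T,\gamma)>1/10$,
and by Lemma~\ref{lem:convex}(i) we have $T\subset Y$. This holds for
every admissible pair.

Now let $f:S\to M\setminus\gamma$ be a Lipschitz map homotopic in
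$M\setminus\gamma$ to the inclusion. Choose an admissible pair
$(X',g')$ with $f(S)\subset X'$ and $g'$ hyperbolic on $f(S)$, and
let $T'$ be its least area surface. Both $T$ and $T'$ lie in $Y$,
where $g$ and $g'$ are hyperbolic. Since $X$ and $X'$ are deformation
retracts of $M\setminus\gamma$, the surface $T'$ is homotopic to $T$
in $X$, and $f$ is homotopic to $T'$ in $X'$. Hence
\[
   \Area(T)\leq\Area(T')\leq\Area(f).
\]
Applying this to small variations of $T$ shows that $T$ is minimal
for the hyperbolic metric. It is embedded and isotopic to $S$ in
$M\setminus\gamma$ by construction.
\end{proof}

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item If $M$ has a simple closed geodesic satisfying \eqref{eq:hyp},
      then it contains at least two closed embedded incompressible
      minimal surfaces.
\item Theorem~\ref{thm:main} remains true when $\gamma$ is replaced
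      by a finite union $\Gamma$ of simple closed geodesics, each
      satisfying \eqref{eq:hyp}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Theorem~\ref{thm:main} to $\Sigma\times\{n\}$ and
$\Sigma\times\{-n\}$ for large $n$. A proper ray from $\gamma$ to the
upper end of $M$ has mod $2$ intersection number $1$ with the first
surface and $0$ with the second. These numbers are unchanged by
isotopy in $M\setminus\gamma$, so the two minimal surfaces differ.

(ii) The tubes of Theorem~\ref{thm:tube} are disjoint. Put
$\rho=\dist(\cdot,\Gamma)$. Section~\ref{sec:least} is unchanged, and
Lemmas~\ref{lem:upper} and~\ref{lem:lower} apply in each tube with
its own $l$ and $\theta$.
\end{proof}

\begin{remark}
The normalization $|\theta|\leq\pi$ cannot be replaced by
$0\leq\theta<2\pi$. Start from a Fuchsian manifold with a very short
geodesic. Its complex length is a nonconstant holomorphic function on
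quasi-Fuchsian space, so there are arbitrarily small deformations in
which the rotation angle is slightly negative. The representative of
this angle in $[0,2\pi)$ is much larger than $l$, yet by
\cite{Uhl83} these manifolds contain only one closed minimal surface.
\end{remark}

\end{document}
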